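\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[]{The sharp bound for the first magnetic Neumann eigenvalue of plane domains with small flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_1(\Omega,\beta)$ be the ground state energy of the magnetic Neumann Laplacian with constant field $\beta>0$ on a bounded plane domain $\Omega$. We solve the problem of maximizing $\lambda_1$ among all domains of given area, with no restriction on the topology, when the flux is at most half a quantum. If $\beta|\Omega|\leq\pi$, then $\lambda_1(\Omega,\beta)<\beta/2$, and $\beta/2$ is the supremum for every prescribed area in this range. Thus the optimal value does not depend on the area and is not attained. It is approached by thin networks whose thickness decreases towards the rim. Along any maximizing sequence the area spreads out to infinity and the number of holes diverges. The upper bound combines a corrector of Hashin--Shtrikman type with a Gagliardo--Nirenberg inequality for Toeplitz operators on the lowest Landau level.
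\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the largest possible ground state energy $\lambda_1(\Omega,\beta)$ of the magnetic Neumann Laplacian on a plane domain of given area. The field is a constant $\beta>0$, generated on the whole plane by the potential
\begin{equation}\label{standard}
A=\frac{\beta}{2}(-x_2,x_1).
\end{equation}
The eigenvalue $\lambda_1$ governs the onset of superconductivity in a sample of cross section $\Omega$, see \cite{FH_book}.

\smallskip

Fournais and Helffer \cite{FH2} conjectured that the disk maximizes $\lambda_1$ among simply connected domains of given area. Colbois, L\'ena, Provenzano and Savo \cite{CLPS2} proved this for weak fields, in a range which includes $\beta|\Omega|\leq\pi$; see also \cite{KL}. Fournais and Helffer observed that the conjecture fails for annuli in strong fields, and asked what can be said when holes are allowed \cite[\S 5.1]{FH2}. To our knowledge, the best answers so far are those of \cite{CLPS}, the starting point of the present work.

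$-$ Every bounded domain satisfies $\lambda_1(\Omega,\beta)<\beta$.

$-$ A thin neighborhood of a simple closed curve can have arbitrarily small area and $\lambda_1$ arbitrarily close to $\beta/4$. The constant $1/4$ is optimal for curves.

$-$ In contrast, $\lambda_1(\Omega,\beta)\leq\beta^2|\Omega|/(8\pi)$ if $\Omega$ is simply connected (this bound is from \cite{FH2}).

\noindent So the supremum of $\lambda_1$ among all domains of a given small area was known to lie between $\beta/4$ and $\beta$.

\smallskip

We determine it exactly. For every $V\in(0,\pi/\beta]$,
$$
\sup_{|\Omega|=V}\lambda_1(\Omega,\beta)=\frac{\beta}{2},
$$
and no domain attains this value (Corollary \ref{CC}). This is an equality on a whole interval of areas, and not only a limit as $V\to0$. We also describe how maximizing sequences degenerate (Theorem \ref{TD}).

\smallskip

The constant $1/2$ has a simple origin. A function $u$ in the lowest Landau level satisfies $\nabla^A_2u=i\nabla^A_1u$, so its derivative in any one direction carries half of its energy. On a thin wire only the derivative along the wire counts. Accordingly, $\beta/2$ is the limiting energy of a fine infinite square network, a fact familiar in the physics of superconducting networks \cite{Al,RLT}.

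That the same bound holds for every domain of small flux is more delicate, and it fails for large flux. Heuristically, a finely perforated region of density $\theta$ can reach the energy $\beta/(2-\theta)$, which exceeds $\beta/2$; this is the value given by the Hashin--Shtrikman bound \cite{HS}. On the other hand, the density of a bounded domain must decrease to zero somewhere, and this lowers the energy. For a dilute domain of given area and diameter $\ell$ both effects are of order $\ell^{-2}$. Which one prevails is then decided by the flux, as in problems with a critical mass.

\smallskip

The proof turns this picture into exact inequalities. As in \cite{CLPS}, we average over test functions taken from the lowest Landau level, but we first add to each of them a corrector adapted to $\Omega$. The use of a whole-plane corrector goes back to \cite{HS}. The main point is that the error it creates can be controlled for an arbitrary set, because the characteristic function of $\Omega$ is real (Lemma \ref{corrector}). What remains are traces of a Toeplitz operator, which we compare by a Gagliardo--Nirenberg inequality (Lemma \ref{GN}).

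We do not settle the conjecture of \cite{FH2} for simply connected domains in stronger fields. Nor do we settle the question, raised in \cite{CLPS}, of bounding $\lambda_1/\beta$ by the de Gennes constant at all fields; for disks this was recently proved by L\'ena and Sundqvist \cite{LS}.

\smallskip

Section \ref{sec:results} contains the notation and the statements. The upper bound is proved in Section \ref{sec:up}, the networks are constructed in Section \ref{sec:lo}, and maximizing sequences are studied in Section \ref{sec:seq}.

\section{Notation and statement of results}\label{sec:results}

\subsection{The ground state energy}
Let $A$ be as in \eqref{standard}, and write $\nabla^Au=\nabla u-iuA$, with components $\nabla^A_1u$ and $\nabla^A_2u$. For a non-empty bounded open set $\Omega\subset\mathbb R^2$ we define
\begin{equation}\label{minmax}
\lambda_1(\Omega,\beta)=\inf_{0\neq u\in H^1(\Omega)}\frac{\int_\Omega|\nabla^Au|^2}{\int_\Omega|u|^2}.
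\end{equation}
If $\Omega$ is Lipschitz, this is the first eigenvalue of the magnetic Neumann Laplacian. It is invariant under translations of $\Omega$, and
\begin{equation}\label{homothety}
\lambda_1(\alpha\Omega,\alpha^{-2}\beta)=\alpha^{-2}\lambda_1(\Omega,\beta),\qquad\alpha>0.
\end{equation}
The \emph{flux} is the scale invariant number $\Phi=\beta|\Omega|/(2\pi)$. We denote by $R_\Omega$ the circumradius of $\Omega$. A \emph{hole} of $\Omega$ is a bounded connected component of $\mathbb R^2\setminus\Omega$.

\subsection{Upper bounds for $\lambda_1$}
Our main estimate requires no assumption on the regularity or the topology.

\begin{thm}\label{TA}
Let $\Omega\subset\mathbb R^2$ be a non-empty bounded open set with $\beta|\Omega|\leq\pi$. Then
\begin{equation}\label{BA}
\lambda_1(\Omega,\beta)\leq\frac{\beta}{2}-\frac{\beta}{48\,(1+2\beta R_\Omega^2)}<\frac{\beta}{2}.
\end{equation}
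\end{thm}

The remainder has the optimal order $R_\Omega^{-2}$ for large $R_\Omega$, see Remark \ref{order}. Some restriction on the flux is necessary: for a disk whose radius tends to infinity, $\lambda_1/\beta$ tends to the de Gennes constant $\Theta_0\approx0.59$, see \cite{FH_book}.

\subsection{The isoperimetric problem}
For $V>0$, let $\Lambda(V,\beta)$ be the supremum of $\lambda_1(\Omega,\beta)$ over all bounded connected Lipschitz domains of area $V$.

\begin{thm}\label{TB}
For all $V>0$ and $\beta>0$ we have $\Lambda(V,\beta)\geq\beta/2$.
\end{thm}

Theorems \ref{TA} and \ref{TB} together solve the problem for small flux.

\begin{cor}\label{CC}
If $\beta V\leq\pi$, then $\Lambda(V,\beta)=\beta/2$, and the supremum is not attained.
\end{cor}

In this range the disk has $\lambda_1\leq\beta/8$, so holes improve on the best simply connected domain by a factor of at least $4$.

\medskip

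\noindent{\bf Open problem.} Find the largest $\Phi_c$ such that $\Lambda(V,\beta)=\beta/2$ whenever $\beta V\leq2\pi\Phi_c$.

\medskip

By the above $\Phi_c$ is finite, and Remark \ref{threefifths} gives $\Phi_c\geq3/5$.

\subsection{Maximizing sequences}
The last result explains why the supremum is not attained.

\begin{thm}\label{TD}
Let $\beta V\leq\pi$, and let $\Omega_n$ be bounded open sets with $|\Omega_n|=V$ and $\lambda_1(\Omega_n,\beta)\to\beta/2$. Then:
\begin{enumerate}[1)]
\item for every $r>0$ we have $\sup_{x\in\mathbb R^2}|\Omega_n\cap B(x,r)|\to0$;
\item the number of holes of $\Omega_n$ tends to infinity.
\end{enumerate}
\end{thm}

In particular, among domains of area $V\leq\pi/\beta$ with a bounded number of holes the supremum of $\lambda_1$ is strictly smaller than $\beta/2$.

\section{Upper bounds for $\lambda_1$}\label{sec:up}

In this section we prove Theorem \ref{TA}. By \eqref{homothety} we may assume $\beta=2$, so that $\Phi=|\Omega|/\pi$. We set $\eta=\lambda_1(\Omega,2)/2$.

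\subsection{Ladder operators}
Write $z=x_1+ix_2$ and $d\mu=\pi^{-1}e^{-|z|^2}dx$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathbb C,\mu)$, and $\|f\|_\Omega^2=\int_\Omega|f|^2d\mu$. Consider
$$
\sa=\partial_{\bar z},\qquad\sa^*=\bar z-\partial_z,\qquad\sbb=\partial_z,\qquad\sbb^*=z-\partial_{\bar z}.
$$
We have $[\sa,\sa^*]=[\sbb,\sbb^*]=1$, the first two operators commute with the last two, and $z=\sa+\sbb^*$.

If $u=e^{-|z|^2/2}f$, then $|\nabla^Au|^2=2e^{-|z|^2}(|\sa f|^2+|\sa^*f|^2)$. Hence \eqref{minmax} gives
\begin{equation}\label{rayleigh}
\eta\|f\|_\Omega^2\leq\|\sa f\|_\Omega^2+\|\sa^*f\|_\Omega^2\qquad\text{for all }f\in H^1_{\rm loc}(\mathbb R^2).
\end{equation}

The complex Hermite polynomials $H_{n,l}=(n!\,l!)^{-1/2}(\sa^*)^n(\sbb^*)^l1$, $n,l\geq0$, form an orthonormal basis of $L^2(\mathbb C,\mu)$, see \cite{Ito}. They satisfy
\begin{equation}\label{hermite}
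\begin{gathered}
\sa H_{n,l}=\sqrt n\,H_{n-1,l},\qquad\sa^*H_{n,l}=\sqrt{n+1}\,H_{n+1,l},\\
zH_{n,l}=\sqrt n\,H_{n-1,l}+\sqrt{l+1}\,H_{n,l+1},\qquad\overline{H_{n,l}}=H_{l,n}.
\end{gathered}
\end{equation}
The functions $H_{0,l}=z^l/\sqrt{l!}$ are a basis of the space $\mathcal F$ of entire functions in $L^2(\mathbb C,\mu)$, which is the lowest Landau level. Let $P$ be the orthogonal projection onto $\mathcal F$, and let $E$ be the characteristic function of $\Omega$. We define two bounded operators on $\mathcal F$ by
$$
Tf=P(Ef),\qquad Sf=P(E\,\sa^*f),
$$
and we set $\tau=\|T\|$. The Toeplitz operator $T$ is the localization operator of \cite{Dau}.

\subsection{A corrected test function}
The function $f=1$ corresponds to the Gaussian centered at the origin. The next lemma is obtained by correcting it. Let
$$
m_0=\int_\Omega d\mu,\qquad m_2=\int_\Omega|z|^2d\mu,\qquad p=P(\bar zE)=S1.
$$

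\begin{lem}\label{corrector}
For every non-empty bounded open set $\Omega$,
\begin{equation}\label{pointwise}
-\Big(\frac12-\eta\Big)_+\Big(\frac32m_0+\frac34m_2\Big)\leq\frac{m_2-m_0}{2}+\frac14\|PE\|^2+\frac{2+\tau}{4}\|p\|^2.
\end{equation}
\end{lem}

\begin{proof}
Write $E=\sum c_{n,l}H_{n,l}$. By \eqref{hermite},
$$
\langle\bar zE,H_{n,l}\rangle=\sqrt n\,c_{n-1,l}+\sqrt{l+1}\,c_{n,l+1}.
$$
In particular
\begin{equation}\label{normp}
\|PE\|^2=\sum_{l\geq0}|c_{0,l}|^2,\qquad\|p\|^2=\sum_{l\geq1}l\,|c_{0,l}|^2.
\end{equation}
We define the corrector
\begin{equation}\label{chi}
\chi=\sum_{n,l\geq0}\frac{\langle\bar zE,H_{n+1,l}\rangle}{\sqrt{n+1}}H_{n,l}=E+\sum_{n,l\geq0}\sqrt{\frac{l+1}{n+1}}\,c_{n+1,l+1}H_{n,l}.
\end{equation}
The first series converges in $L^2(\mathbb C,\mu)$, and it still converges after applying $\sa$ or $\sa^*$ term by term. Thus $\chi\in H^1_{\rm loc}(\mathbb R^2)$, and
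\begin{equation}\label{chieq}
\sa^*\chi=\bar zE-p,\qquad\|\sa\chi\|^2+\|\chi\|^2=\|\sa^*\chi\|^2=m_2-\|p\|^2.
\end{equation}

Since $E$ is real, we have $|c_{n,l}|=|c_{l,n}|$. The second expression in \eqref{chi} then gives
$$
\|\chi-E\|^2=\sum_{n,l\geq1}\frac ln|c_{n,l}|^2=\sum_{n,l\geq1}\frac12\Big(\frac ln+\frac nl\Big)|c_{n,l}|^2\geq\sum_{n,l\geq1}|c_{n,l}|^2.
$$
Together with \eqref{normp}, this yields
\begin{equation}\label{reality}
2\re\langle E,\chi\rangle-\|\chi\|^2=\|E\|^2-\|\chi-E\|^2\leq|c_{0,0}|^2+2\sum_{l\geq1}|c_{0,l}|^2\leq\|PE\|^2+\|p\|^2.
\end{equation}

Now take $f=1-\chi/2$. On $\Omega$ we have $\sa^*f=(\bar z+p)/2$. Moreover $\langle\bar zE,p\rangle=\|p\|^2$ and $\|p\|_\Omega^2=\langle Tp,p\rangle\leq\tau\|p\|^2$. Using also \eqref{chieq}, we find
\begin{align*}
\|\sa^*f\|_\Omega^2&\leq\frac14\big(m_2+(2+\tau)\|p\|^2\big),\\
\|\sa f\|_\Omega^2&\leq\frac14\|\sa\chi\|^2=\frac14\big(m_2-\|p\|^2-\|\chi\|^2\big),\\
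\|f\|_\Omega^2&\geq m_0-\re\langle E,\chi\rangle.
\end{align*}
Inserting these bounds in \eqref{rayleigh}, we obtain
$$
\Big(\eta-\frac12\Big)\|f\|_\Omega^2\leq\frac{m_2-m_0}{2}+\frac{1+\tau}{4}\|p\|^2+\frac14\big(2\re\langle E,\chi\rangle-\|\chi\|^2\big).
$$
By \eqref{reality}, the right-hand side is at most that of \eqref{pointwise}. Finally, $\|\chi\|^2\leq m_2$ by \eqref{chieq}, so that
$$
\|f\|_\Omega^2\leq\Big(\sqrt{m_0}+\frac12\sqrt{m_2}\Big)^2\leq\frac32m_0+\frac34m_2.
$$
This proves \eqref{pointwise}.
\end{proof}

\subsection{Averaging over the center}
For $\zeta\in\mathbb C$ consider the magnetic translation
$$
U_\zeta f(z)=e^{\bar\zeta z-|\zeta|^2/2}f(z-\zeta),
$$
and set $k_\zeta=U_\zeta1$. The operator $U_\zeta$ is unitary, it commutes with $\sa^*$ and $P$, and it carries multiplication by the characteristic function of $\Omega-\zeta$ to multiplication by $E$. Therefore, when $\Omega$ is replaced by $\Omega-\zeta$, the numbers $\eta$ and $\tau$ do not change, while $m_0$, $\|PE\|$ and $\|p\|$ become
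\begin{equation}\label{translated}
\langle Tk_\zeta,k_\zeta\rangle,\qquad\|Tk_\zeta\|,\qquad\|Sk_\zeta\|.
\end{equation}

For $f\in\mathcal F$ we have $\langle f,k_\zeta\rangle=e^{-|\zeta|^2/2}f(\zeta)$. Hence, for every bounded non-negative operator $X$ on $\mathcal F$,
\begin{equation}\label{traces}
\frac1\pi\int_\Omega\langle Xk_\zeta,k_\zeta\rangle\,d\zeta=\tr(TX),\qquad\frac1\pi\int_{\mathbb C}\langle Xk_\zeta,k_\zeta\rangle\,d\zeta=\tr X,
\end{equation}
where $d\zeta$ is the Lebesgue measure. In particular
\begin{equation}\label{trT}
\tau\leq\tr T=\Phi,\qquad\tr T^2=\frac1{\pi^2}\int_\Omega\int_\Omega e^{-|x-y|^2}dx\,dy.
\end{equation}
We also introduce
\begin{equation}\label{defG}
G=\frac1{\pi^2}\int_\Omega\int_\Omega\big(1-|x-y|^2\big)e^{-|x-y|^2}dx\,dy.
\end{equation}

\begin{lem}\label{lemG}
We have $G=\tr(S^*S)$ and $G\geq\tr T^2/(1+4R_\Omega^2)>0$.
\end{lem}

\begin{proof}
By \eqref{normp} and \eqref{translated},
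$$
\|Sk_\zeta\|^2=\frac1{\pi^2}\int_\Omega\int_\Omega\bar zw\,e^{\bar zw-|z|^2-|w|^2}dx\,dy,\qquad z=x-\zeta,\quad w=y-\zeta.
$$
For fixed $d=x-y$, the integral of the integrand with respect to $d\zeta/\pi$ equals
$$
e^{-|d|^2}\int_{\mathbb C}(|z|^2-\bar zd)\,e^{z\bar d}\,d\mu(z)=(1-|d|^2)e^{-|d|^2}.
$$
The identity $G=\tr(S^*S)$ follows from \eqref{traces}.

For the inequality, assume that $\Omega\subset B(0,R_\Omega)$ and let $F(x)=\int_\Omega e^{-2|x-y|^2}dy$. Gaussian integration gives
\begin{gather*}
\int_{\mathbb R^2}F^2=\frac{\pi^3}{4}\tr T^2,\qquad\int_{\mathbb R^2}|\nabla F|^2=\pi^3G,\\
\int_{\mathbb R^2}|x|^2F^2=\frac\pi4\int_\Omega\int_\Omega\frac{|x+y|^2+1}{4}\,e^{-|x-y|^2}dx\,dy\leq\Big(R_\Omega^2+\frac14\Big)\int_{\mathbb R^2}F^2.
\end{gather*}
We conclude by Heisenberg's inequality $\big(\int F^2\big)^2\leq\int|x|^2F^2\int|\nabla F|^2$.
\end{proof}

One may think of $T$ as the density of $\Omega$ at the magnetic scale, and of $G$ as its Dirichlet integral. The next lemma is then the analogue of the planar inequality $\int\theta^3\leq C\int\theta\int|\nabla\theta|^2$. The estimate \eqref{cut} in its proof plays the role of the isoperimetric inequality; this idea appears in the work of De Palma, Trevisan and Giovannetti on Fock rearrangements \cite{DTG}.

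\begin{lem}\label{GN}
We have $\displaystyle\tr T^3\leq\frac94\Big(\Phi-\frac\tau2\Big)G$.
\end{lem}

\begin{proof}
The operator $T$ is positive, injective and of trace class. Let $\tau=t_0\geq t_1\geq\cdots>0$ be its eigenvalues, and let $\psi_0,\psi_1,\dots$ be a corresponding orthonormal basis of $\mathcal F$. Since $\Omega$ is bounded, the function $t_j\psi_j(z)=\int_\Omega e^{z\bar w}\psi_j(w)\,d\mu(w)$ has exponential type. Thus $\psi_j'$ and $z\psi_j$ belong to $\mathcal F$. Put
$$
b_{ij}=\langle\psi_j',\psi_i\rangle=\langle\psi_j,z\psi_i\rangle.
$$
Then
$$
\langle S\psi_j,\psi_i\rangle=\langle E\psi_j,z\psi_i\rangle-\langle E\psi_j',\psi_i\rangle=(t_j-t_i)b_{ij},
$$
and by Lemma \ref{lemG}
\begin{equation}\label{Gsum}
G=\sum_{i,j}(t_i-t_j)^2|b_{ij}|^2.
\end{equation}

For every $i$ we have
$$
\sum_j|b_{ij}|^2-\sum_j|b_{ji}|^2=\|z\psi_i\|^2-\|\psi_i'\|^2=1.
$$
We sum this over $0\leq i\leq k$. The terms with $j\leq k$ cancel, and we get
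\begin{equation}\label{cut}
\sum_{i\leq k<j}|b_{ij}|^2\geq k+1,\qquad k\geq0.
\end{equation}
If $i<j$, then $(t_i-t_j)^2\geq\sum_{i\leq k<j}(t_k-t_{k+1})^2$. Hence \eqref{Gsum} and \eqref{cut} imply
\begin{equation}\label{rearranged}
G\geq\sum_{k\geq0}(k+1)(t_k-t_{k+1})^2.
\end{equation}

The sequence $(t_j^{3/2})_{j\geq0}$ is the sum over $k$ of the indicators of $\{0,\dots,k\}$, with coefficients $t_k^{3/2}-t_{k+1}^{3/2}$. By the triangle inequality in $\ell^2$ and the concavity of the square root,
$$
(\tr T^3)^{1/2}\leq\sum_{k\geq0}\sqrt{k+1}\,\big(t_k^{3/2}-t_{k+1}^{3/2}\big)\leq\frac32\sum_{k\geq0}\sqrt{k+1}\,(t_k-t_{k+1})\sqrt{\frac{t_k+t_{k+1}}{2}}.
$$
Since $\sum_k(t_k+t_{k+1})/2=\Phi-\tau/2$, the lemma follows from the Cauchy--Schwarz inequality and \eqref{rearranged}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
We apply Lemma \ref{corrector} to $\Omega-\zeta$, and integrate over $\zeta\in\Omega$ with respect to $d\zeta/\pi$. By \eqref{translated}--\eqref{defG}, the integrals of $m_0$, $m_2$, $\|PE\|^2$ and $\|p\|^2$ are, respectively,
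$$
\tr T^2,\qquad\tr T^2-G,\qquad\tr T^3,\qquad\tr(TS^*S).
$$
By Lemma \ref{lemG} we have $G>0$ and $\tr(TS^*S)\leq\tau G$. Using Lemma \ref{GN}, we obtain
\begin{equation}\label{averaged}
\frac94\Big(\frac12-\eta\Big)_+\tr T^2\geq\frac G2-\frac14\tr T^3-\frac{2+\tau}{4}\,\tau G\geq\frac G2\Big(1-\frac98\Phi-\frac7{16}\tau-\frac{\tau^2}{2}\Big).
\end{equation}
If $\Phi\leq1/2$, then also $\tau\leq1/2$, and the last bracket is at least $3/32$. It follows that $\eta<1/2$ and
\begin{equation}\label{deficit}
\frac12-\eta\geq\frac{G}{48\tr T^2}\geq\frac1{48\,(1+4R_\Omega^2)}.
\end{equation}
This is \eqref{BA} for $\beta=2$, and \eqref{homothety} gives the general case.
\end{proof}

\begin{rem}\label{threefifths}
Nicola and Tilli \cite{NT} proved that $\tau\leq1-e^{-\Phi}$. With this bound, the last bracket in \eqref{averaged} is larger than $0.02$ for $\Phi\leq3/5$. Hence $\lambda_1(\Omega,\beta)<\beta/2$, and Corollary \ref{CC} holds, up to the flux $3/5$.
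\end{rem}

\section{Lower bounds for $\lambda_1$: tapered networks}\label{sec:lo}

We prove Theorem \ref{TB} in three steps. We first consider an infinite square network. We then replace it by a finite one, with a weight which suppresses the states localized at the rim. Finally we realize the weight as a thickness.

For $h>0$ let $\Gamma_h$ be the union of the lines $\{x_1=jh\}$ and $\{x_2=jh\}$, $j\in\mathbb Z$. A function on $\Gamma_h$, or on its intersection with a square, is called \emph{admissible} if it is continuous and of class $H^1$ on each edge. On a line parallel to the coordinate vector $e_j$ we write $Dv=\partial_jv-iA_jv$. Note that $A_j$ is constant on such a line.

\begin{lem}\label{grid}
There are numbers $\nu_h$, with $\nu_h\to\beta/2$ as $h\to0^+$, such that
$$
\int_{\Gamma_h}|Dv|^2\geq\nu_h\int_{\Gamma_h}|v|^2
$$
for every admissible $v$ with compact support.
\end{lem}

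\begin{proof}
On $\ell^2=\ell^2(h\mathbb Z^2)$ consider the unitary operators
$$
(U_jv)(x)=e^{-ihA_j(x)}v(x+he_j),\qquad j=1,2.
$$
They satisfy $U_1U_2=e^{-i\phi}U_2U_1$, where $\phi=\beta h^2$, which we assume small. Let $J_j=(U_j-U_j^*)/(2i)$. Then
$$
[J_1,J_2]=\frac i2\sin\frac\phi2\sum_{s,t\in\{\pm1\}}W_{st},\qquad W_{st}=e^{ist\phi/2}U_1^sU_2^t.
$$
Let $v$ be a unit vector of $\ell^2$, and put $\mathcal E(v)=\|U_1v-v\|_{\ell^2}^2+\|U_2v-v\|_{\ell^2}^2$. We have
$$
\|J_jv\|_{\ell^2}\leq\|U_jv-v\|_{\ell^2},\qquad\|W_{st}v-v\|_{\ell^2}\leq\frac\phi2+\sqrt{2\mathcal E(v)}.
$$
As $W_{st}$ is unitary, it follows that
$$
\mathcal E(v)\geq\big|\langle[J_1,J_2]v,v\rangle_{\ell^2}\big|\geq2\sin\frac\phi2\,\Big(1-\frac12\Big(\frac\phi2+\sqrt{2\mathcal E(v)}\Big)^2\Big).
$$
Distinguishing the cases $\mathcal E(v)\geq\phi$ and $\mathcal E(v)<\phi$, we find a universal constant $C$ such that
\begin{equation}\label{harper}
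\mathcal E(v)\geq\phi(1-C\phi)\|v\|_{\ell^2}^2\qquad\text{for all }v\in\ell^2.
\end{equation}

Now let $v$ be admissible with compact support, and let $q=\int_{\Gamma_h}|Dv|^2$. On the edge $e$ from $x$ to $x+he_j$ we have
$$
\big|e^{-isA_j(x)}v(x+se_j)-v(x)\big|^2\leq h\int_e|Dv|^2,\qquad0\leq s\leq h.
$$
Therefore $\mathcal E(v)\leq hq$ and $\|v\|_{L^2(\Gamma_h)}\leq\sqrt{2h}\,\|v\|_{\ell^2}+h\sqrt q$. With \eqref{harper} this gives
$$
\|v\|_{L^2(\Gamma_h)}\leq\big(\sqrt{2/\beta}+O(h)\big)\sqrt q,
$$
uniformly in $v$, which proves the lemma.
\end{proof}

Fix $L>0$ and an integer $N\geq1$, and set
$$
h=\frac{L}{N+1/2},\qquad\Gamma=\Gamma_h\cap[-L,L]^2.
$$
Thus $\Gamma$ consists of $2N+1$ horizontal and $2N+1$ vertical segments, each ending at midpoints of edges. Let $k\in(0,\pi/(2L))$ be the solution of $k\tan(kL)=2/h$. We define
$$
g(x)=\cos(kx_1)\cos(kx_2),
$$
which is positive on $[-L,L]^2$.

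\begin{lem}\label{taper}
Every admissible function $w$ on $\Gamma$ satisfies
$$
\int_\Gamma g^2|Dw|^2\geq(\nu_h-k^2)\int_\Gamma g^2|w|^2.
$$
\end{lem}

\begin{proof}
Let $v=gw$. Along each segment $g''=-k^2g$, and so
$$
|Dv|^2=g^2|Dw|^2+\big(gg'|w|^2\big)'+k^2|v|^2.
$$
At the ends of the segments, the outward derivative of $g$ is $-2g/h$. Hence
$$
\int_\Gamma g^2|Dw|^2+k^2\int_\Gamma|v|^2=\int_\Gamma|Dv|^2+\frac2h\sum_{\text{ends }y}|v(y)|^2.
$$
At an end $y$ with outward direction $\pm e_j$, we extend $v$ to the remaining half of the edge by
$$
v(y\pm se_j)=\Big(1-\frac{2s}{h}\Big)e^{\pm isA_j(y)}v(y),\qquad0\leq s\leq\frac h2.
$$
This adds exactly $2|v(y)|^2/h$ to the energy. Extending by zero elsewhere, we obtain an admissible function on $\Gamma_h$, and Lemma \ref{grid} applies.
\end{proof}

For $\delta>0$ and $|j|\leq N$ we define the tubes
$$
X_j=\{|x_1|<L,\ |x_2-jh|<\delta g(x_1,jh)^2\},\qquad Y_j=\{|x_2|<L,\ |x_1-jh|<\delta g(jh,x_2)^2\}.
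$$
Let $\Omega_\delta$ be their union. For small $\delta$ it is a connected Lipschitz domain, the $X_j$ are pairwise disjoint, and so are the $Y_j$. The next lemma is one half of the convergence of thin domains to graphs \cite{KZ,RS}. We give the short proof.

\begin{lem}\label{thin}
We have $\liminf_{\delta\to0^+}\lambda_1(\Omega_\delta,\beta)\geq\nu_h-k^2$.
\end{lem}

\begin{proof}
Take a sequence $\delta\to0^+$ which realizes the lower limit, and first eigenfunctions $u_\delta$ with $\int_{\Omega_\delta}|u_\delta|^2=2\delta$. The eigenvalues are bounded by Theorem \ref{TA}, so that $\int_{\Omega_\delta}|\nabla u_\delta|^2=O(\delta)$.

Fix $j$, write $\theta(x_1)=g(x_1,jh)^2$, and define on the rectangle $(-L,L)\times(-1,1)$ the function
$$
w_\delta(x_1,s)=u_\delta\big(x_1,jh+\delta s\theta(x_1)\big).
$$
The change of variables has Jacobian $\delta\theta$, and
$$
\partial_sw_\delta=\delta\theta\,\partial_2u_\delta,\qquad\partial_1w_\delta=\partial_1u_\delta+\delta s\theta'\,\partial_2u_\delta.
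$$
Thus $w_\delta$ is bounded in $H^1$ and $\partial_sw_\delta\to0$ in $L^2$. Along a subsequence, $w_\delta$ converges weakly in $H^1$ and strongly in $L^2$ to a function $w$ of $x_1$ alone. Its means with respect to $s$ converge to $w$ uniformly. We regard $w$ as a function on the axis of $X_j$. Then
\begin{equation}\label{tubelimit}
\liminf\frac1{2\delta}\int_{X_j}|\nabla^A_1u_\delta|^2\geq\int_{-L}^L\theta|Dw|^2,\qquad\frac1{2\delta}\int_{X_j}|u_\delta|^2\to\int_{-L}^L\theta|w|^2.
\end{equation}
We argue in the same way on all the tubes, using $\nabla^A_2$ on the $Y_j$.

We claim that the two limits agree at each vertex $(ih,jh)$. Fix a positive constant $c<\min_\Gamma g^2$. The square $Q$ of side $2c\delta$ centered at the vertex is contained in both $X_j$ and $Y_i$. For given $x_1$, the means of $u_\delta$ over the vertical sections of $Q$ and of $X_j$ differ by at most the integral of $|\partial_2u_\delta|$ over the section of $X_j$. The average of this error over $|x_1-ih|<c\delta$ is $O(\|\nabla u_\delta\|_{L^2(\Omega_\delta)})=O(\sqrt\delta)$, by the Cauchy--Schwarz inequality. Hence the mean of $u_\delta$ over $Q$ converges to the value at the vertex of the limit on $X_j$. The same holds for $Y_i$, and the claim follows.

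The limits therefore define an admissible function $w$ on $\Gamma$. The tubes cover $\Omega_\delta$, so \eqref{tubelimit} gives $\int_\Gamma g^2|w|^2\geq1$. Moreover,
$$
2\delta\,\lambda_1(\Omega_\delta,\beta)\geq\sum_j\int_{X_j}|\nabla^A_1u_\delta|^2+\sum_j\int_{Y_j}|\nabla^A_2u_\delta|^2.
$$
We conclude by \eqref{tubelimit} and Lemma \ref{taper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
Let $\eps>0$. We choose $L$, and then $N$, so large that $\nu_h-k^2>\beta/2-\eps$. By Lemma \ref{thin}, we have $\lambda_1(\Omega_\delta,\beta)>\beta/2-\eps$ for all small $\delta$. The area of $\Omega_\delta$ is continuous in $\delta$ and tends to $0$. Hence we can find such a $\delta$, and an integer $n\geq1$, with $n|\Omega_\delta|=V$.

Let $\Omega$ be the interior of the closure of the union of the translates $\Omega_\delta+2jLe_1$, $0\leq j<n$. Since $g$ is even in $x_1$, the horizontal tubes of consecutive translates fit together. So $\Omega$ is a connected Lipschitz domain of area $V$. Applying \eqref{minmax} on each translate and adding up, we get
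$$
\lambda_1(\Omega,\beta)\geq\lambda_1(\Omega_\delta,\beta)>\frac\beta2-\eps.\qedhere
$$
\end{proof}

\begin{rem}\label{order}
The circumradius of $\Omega_\delta$ lies between $L$ and $\sqrt2L$, and $k<\pi/(2L)$. For fixed $L$, choosing $N$ large and then $\delta$ small, we obtain a domain of arbitrarily small area with $\lambda_1\geq\beta/2-5R_\Omega^{-2}$. Thus the order of the remainder in \eqref{BA} cannot be improved.
\end{rem}

\section{Maximizing sequences}\label{sec:seq}

\begin{proof}[Proof of Theorem \ref{TD}]
We start with 1), assuming again that $\beta=2$. Let $T_n$, $\tau_n$ and $G_n$ be associated with $\Omega_n$ as in Section \ref{sec:up}. Since $\tr T_n^2\leq1/4$, inequality \eqref{deficit} shows that $G_n\to0$. By Lemma \ref{GN}, we get $\tau_n^3\leq\tr T_n^3\to0$. Then 1) follows from
$$
\frac{e^{-r^2}}{\pi}\,|\Omega_n\cap B(\zeta,r)|\leq\langle T_nk_\zeta,k_\zeta\rangle\leq\tau_n.
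$$

We pass to 2). Suppose that, along a subsequence, $\Omega_n$ has at most $M$ holes. Fix $r>0$, and consider the open squares $Q_j=rj+(-r,r)^2$, $j\in\mathbb Z^2$. Choose real smooth functions $\rho_j$, compactly supported in $Q_j$, such that
$$
\sum_j\rho_j^2=1,\qquad\sum_j|\nabla\rho_j|^2\leq\frac{C}{r^2},
$$
with $C$ universal. By 1), the numbers $\eps_n=\sup_j|\Omega_n\cap Q_j|$ tend to $0$.

Call $j$ \emph{good} if no hole of $\Omega_n$ is contained in $Q_j$. Each point lies in at most four squares, so at most $4M$ indices are not good. If $j$ is good, the complement of $\omega=\Omega_n\cap Q_j$ is connected, and the components of $\omega$ are simply connected. The vector field
$$
\widetilde A(x)=\frac{\beta}{2\pi}\int_\omega\frac{(x-y)^\perp}{|x-y|^2}\,dy,\qquad(x_1,x_2)^\perp=(-x_2,x_1),
$$
has curl $\beta$ in $\omega$. Replacing $\omega$ by the disk of the same area centered at $x$, we see that $|\widetilde A|\leq\beta\sqrt{\eps_n/\pi}$. We can write $A-\widetilde A=\nabla\varphi$ in $\omega$. Using in \eqref{minmax} the function $\rho_je^{i\varphi}$, extended by zero, we find
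$$
\Big(\lambda_1(\Omega_n,\beta)-\frac{\beta^2\eps_n}{\pi}\Big)\int_{\Omega_n}\rho_j^2\leq\int_{\Omega_n}|\nabla\rho_j|^2.
$$
Summing over the good indices gives, for large $n$,
$$
\Big(\lambda_1(\Omega_n,\beta)-\frac{\beta^2\eps_n}{\pi}\Big)(V-4M\eps_n)\leq\frac{CV}{r^2}.
$$
In the limit we obtain $\beta/2\leq C/r^2$, which is false for large $r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Alexander, Superconductivity of networks. A percolation approach to the effects of disorder, \emph{Phys. Rev. B} 27 (1983).

\bibitem{CLPS} B. Colbois, C. L\'ena, L. Provenzano and A. Savo, Geometric bounds for the magnetic Neumann eigenvalues in the plane, arXiv:2305.02686.

\bibitem{CLPS2} B. Colbois, C. L\'ena, L. Provenzano and A. Savo, A reverse Faber--Krahn inequality for the magnetic Laplacian, arXiv:2403.11336.

\bibitem{Dau} I. Daubechies, Time-frequency localization operators: a geometric phase space approach, \emph{IEEE Trans. Inform. Theory} 34 (1988).

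\bibitem{DTG} G. De Palma, D. Trevisan and V. Giovannetti, Passive states optimize the output of bosonic Gaussian quantum channels, arXiv:1511.00293.

\bibitem{FH_book} S. Fournais and B. Helffer, \emph{Spectral methods in surface superconductivity}, Birkh\"auser, 2010.

\bibitem{FH2} S. Fournais and B. Helffer, Inequalities for the lowest magnetic Neumann eigenvalue, arXiv:1706.01950.

\bibitem{HS} Z. Hashin and S. Shtrikman, A variational approach to the theory of the effective magnetic permeability of multiphase materials, \emph{J. Appl. Phys.} 33 (1962).

\bibitem{Ito} K. It\^o, Complex multiple Wiener integral, \emph{Japan. J. Math.} 22 (1952).

\bibitem{KL} A. Kachmar and V. Lotoreichik, A geometric bound on the lowest magnetic Neumann eigenvalue via the torsion function, arXiv:2312.06161.

\bibitem{KZ} P. Kuchment and H. Zeng, Convergence of spectra of mesoscopic systems collapsing onto a graph, \emph{J. Math. Anal. Appl.} 258 (2001), 671--700.

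\bibitem{LS} C. L\'ena and M. Sundqvist, Monotonicity and the de Gennes bound for the magnetic Neumann Laplacian in the disk, arXiv:2609.08774.

\bibitem{NT} F. Nicola and P. Tilli, The Faber--Krahn inequality for the short-time Fourier transform, \emph{Invent. Math.} 230 (2022).

\bibitem{RLT} R. Rammal, T. C. Lubensky and G. Toulouse, Superconducting networks in a magnetic field, \emph{Phys. Rev. B} 27 (1983).

\bibitem{RS} J. Rubinstein and M. Schatzman, Variational problems on multiply connected thin strips I, \emph{Arch. Ration. Mech. Anal.} 160 (2001).

\end{thebibliography}

\end{document}
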